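\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\e{\varepsilon}
\def\Zbar{{\overline Z}}
\def\Wbar{{\overline W}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\id}{id}
\newcommand{\I}{\mathrm I}

\begin{document}

\title[Two inequalities and the sphere theorem]{Two Curvature Inequalities, Ricci Flow and the Differentiable Sphere Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

Which curvature conditions force the Ricci flow to make a metric round? Hamilton \cite{H86} reduced this question to the construction of a pinching set for an ordinary differential equation. B\"ohm and Wilking \cite{BW} carried out such a construction for $2$-positive curvature operators. Brendle and Schoen \cite{BS} found a preserved condition which follows from pointwise $1/4$-pinching, applied the method of \cite{BW} to it, and so proved the differentiable sphere theorem (see also \cite{Ng}). The proof that this condition is preserved was soon made very short by Ni and Wolfson \cite{NW} and by Wilking \cite{W}. The pinching step has remained the long part. All the proofs that we know in general dimension compute how the differential equation changes under a two-parameter group of linear maps, and then construct and join two families of cones. See \cite{Br1} for an account, and \cite{BT} for the current use of this method.

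The preserved condition is best stated in the language of \cite{NW}. Extend the metric and the curvature tensor $R$ complex multilinearly. The \emph{complex sectional curvature} of $R$ is positive if $R(Z,W,\Zbar,\Wbar)>0$ for all linearly independent complex vectors $Z,W$. It is nonnegative, written $R\succeq0$, if the weak inequality holds.

In this note we base the pinching step on the two inequalities
\begin{equation}\label{two}
\Ric\ge b\scal\,\id,\qquad R-2b\Ric\wedge\id+(b^2-\e)\scal\,\I\succeq0 .
\end{equation}
Here $n$ is the dimension, $\I$ is the curvature tensor of the unit sphere, and $\e=b^4/((n-1)b^2+1-nb)$. For $b=0$ they say that $R\succeq 0$. For $b=1/n$ they force constant curvature. For every $b$ in between they are preserved: the first by a one-line estimate, the second by a single eigenvalue computation. This leads to a short proof of the main theorem of \cite{NW}, which contains the sphere theorem of \cite{BS}. Manifolds are connected, without boundary, and of dimension $n\ge2$.

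\begin{theorem}[Ni--Wolfson]\label{main}
Let $(M,g_0)$ be a compact Riemannian manifold. Suppose that $k,\delta\ge0$ are continuous functions on $M$, both positive at some point $p_0$, and that every sectional curvature $K$ at every point $p$ satisfies
$$
\frac{1+\delta(p)}4\,k(p)\le K\le(1-\delta(p))\,k(p).
$$
Then the normalized Ricci flow starting at $g_0$ converges to a metric of constant positive curvature. In particular $M$ is diffeomorphic to a spherical space form.
\end{theorem}

In \cite{NW} the set $\{k>0\}$ is also assumed to be dense; we do not need this. Besides the basic theory of the flow and of the scalar heat equation, we quote only Hamilton's general convergence criterion (Theorem \ref{ham}), on which the earlier proofs also rest, and his theorem on surfaces when $n=2$. Everything else is proved below. The new ingredient is the family \eqref{two}, together with Proposition \ref{key}. The other steps are compact versions of known arguments and are credited where they occur. The last section relates \eqref{two} to the cones of \cite{BW}.

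\section{\bf Ricci flow preserves an explicit family of cones}

Let $\A$ be the space of algebraic curvature tensors on $\R^n$. We regard them also as symmetric bilinear forms on $\Lambda^2\C^n$, and write $R[\omega]=R(\omega,\overline\omega)$. Thus $R[Z\wedge W]=R(Z,W,\Zbar,\Wbar)$. To test the sign of the complex sectional curvature it is enough to use \emph{unitary pairs}, for which $|Z|=|W|=1$ and $\langle Z,\Wbar\rangle=0$. For symmetric matrices $A,B$ put
$$
(A\wedge B)_{ijkl}=\tfrac12(A_{ik}B_{jl}+B_{ik}A_{jl}-A_{il}B_{jk}-B_{il}A_{jk}),
\quad (R*A)_{ik}=\sum_{p,q}R_{ipkq}A_{pq}.
$$
Then $\I=\id\wedge\id$ and $R*\id=\Ric(R)$.

By \cite{H82,H86}, in a moving orthonormal frame the curvature of a Ricci flow satisfies $(D_t-\Delta)R=2Q(R)$, where $Q:\A\to\A$ is given by
\begin{equation}\label{Q}
Q(R)_{ijkl}=\sum_{p,q}\big(\tfrac12R_{ijpq}R_{klpq}+R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}\big).
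\end{equation}
The traces of $Q(R)$ are the familiar reaction terms
\begin{equation}\label{traces}
\Ric(Q(R))=R*\Ric(R),\qquad \scal(Q(R))=|\Ric(R)|^2 .
\end{equation}
We write $Q(R,T)$ for the symmetric bilinear map with $Q(R,R)=Q(R)$.

We begin with two known facts about $Q$. The first is Mok's second variation argument \cite{Mok}, as used in \cite{NW} and \cite{W}.

\begin{lemma}\label{null}
If $S\succeq0$ and $S[Z\wedge W]=0$, then $Q(S)[Z\wedge W]\ge0$.
\end{lemma}

\begin{proof}
Let $U,V\in\C^n$. The mean of $S[(Z+zU)\wedge(W+zV)]$ over the circle $|z|=r$ is
$$
r^2S[U\wedge W+Z\wedge V]+r^4S[U\wedge V],
$$
and it is nonnegative. Letting $r\to0$, we see that the Hermitian form $(\omega,\omega')=S(\omega,\overline{\omega'})$ is positive semidefinite on the span of the bivectors $\xi_p=Z\wedge e_p$ and $\eta_p=W\wedge e_p$. It induces a positive semidefinite form $\|\cdot\|^2$ on the tensor square of this span. By \eqref{Q},
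\begin{align*}
Q(S)[Z\wedge W]&\ge\sum_{p,q}\big((\xi_p,\xi_q)(\eta_p,\eta_q)-(\xi_p,\eta_q)(\eta_p,\xi_q)\big)\\
&=\tfrac12\Big\|\sum_p(\xi_p\otimes\eta_p-\eta_p\otimes\xi_p)\Big\|^2\ge0.\qedhere
\end{align*}
\end{proof}

The second fact can be found in \cite{Br2}; the case $A=\id$ is Lemma 2.1 of \cite{BW}.

\begin{lemma}\label{cross}
For $R\in\A$ and symmetric $A$,
$$2Q(R,A\wedge\id)=\Ric(R)\wedge A+(R*A)\wedge\id .$$
\end{lemma}

\begin{proof}
Both sides lie in $\A$, so it suffices to compare their $1212$ components in an arbitrary orthonormal basis. Put $T=2A\wedge\id$. Then
\begin{align*}
\textstyle\sum_{p,q}R_{12pq}T_{12pq}&=\textstyle2\sum_p(R_{121p}A_{2p}+R_{212p}A_{1p}),\\
\textstyle\sum_{p,q}R_{1p1q}T_{2p2q}&=\textstyle\Ric_{11}A_{22}+(R*A)_{11}-2\sum_pR_{121p}A_{2p},\\
\textstyle\sum_{p,q}R_{1p2q}T_{2p1q}&=\Ric_{12}A_{12}.
\end{align*}
Use the last two identities also with $1$ and $2$ interchanged. By \eqref{Q},
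$$
2Q(R,T)_{1212}=\Ric_{11}A_{22}+\Ric_{22}A_{11}-2\Ric_{12}A_{12}+(R*A)_{11}+(R*A)_{22},
$$
which is the assertion.
\end{proof}

\begin{definition}
For $0\le b\le1/n$ put
$$
\tau=1-nb,\qquad \e=\frac{b^4}{(n-1)b^2+\tau},
$$
and define linear maps on $\A$ by
\begin{align*}
P_b(R)&=\Ric(R)-b\scal(R)\id,\\
S_b(R)&=R-2b\Ric(R)\wedge\id+(b^2-\e)\scal(R)\,\I .
\end{align*}
Let $C(b)$ be the closed, convex, $O(n)$-invariant cone on which $P_b\ge0$ and $S_b\succeq0$.
\end{definition}

\begin{lemma}\label{easy}
The cone $C(1/n)$ is contained in $\R\,\I$. If $b<1/n$, then $P_b(\I)$ and $S_b(\I)$ are positive multiples of $\id$ and $\I$, and every nonzero $R\in C(b)$ has positive scalar curvature.
\end{lemma}

\begin{proof}
The trace of $P_b(R)$ is $\tau\scal(R)$. Recall also that a tensor with nonnegative sectional curvature and zero scalar curvature vanishes.

If $R\in C(1/n)$, then $P_{1/n}(R)$ is nonnegative and traceless, hence zero. It follows that $S_{1/n}(R)=R-\frac{\scal(R)}{n(n-1)}\I$, and this vanishes as well.

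Let $b<1/n$. Then $P_b(\I)=(n-1)\tau\id$. Since $(n-1)\e\le b^2$, we have $S_b(\I)=\lambda\I$ with
$$\lambda\ge1-2(n-1)b+n(n-2)b^2=\tau(\tau+2b)>0.$$
Finally, let $R\in C(b)$. Then $\scal(R)\ge0$. If $\scal(R)=0$, then $P_b(R)=0$, so $R=S_b(R)\succeq0$ and $R=0$.
\end{proof}

The next proposition is the main step. It says that $Q$ points strictly into $C(b)$.

\begin{proposition}\label{key}
Let $0<b<1/n$ and $0\ne R\in C(b)$.
\begin{enumerate}
\item[(i)] If $P_b(R)(X,X)=0$ for a unit vector $X\in\R^n$, then $P_b(Q(R))(X,X)>0$.
\item[(ii)] If $S_b(R)[Z\wedge W]=0$ for a unitary pair, then $S_b(Q(R))[Z\wedge W]>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Scale so that $\scal(R)=1$, and write $P=P_b(R)$, $S=S_b(R)$, $m=b^2+\e$. Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $P$. The eigenvalues $\mu_i$ are nonnegative and have sum $\tau$. Since $\Ric=P+b\id$ and $\tau+nb=1$,
$$
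|\Ric|^2=|P|^2+b\tau+b .
$$
The tensor
$$
T=R-S=\big(2b\Ric-(b^2-\e)\id\big)\wedge\id
$$
is diagonal in the basis $e_i\wedge e_j$, with eigenvalues $t_{ij}=b(\mu_i+\mu_j)+m$.

(i) We may take $X=e_1$ and $\mu_1=0$. Then $\Ric_{11}=b$, and $R_{1k1k}\ge t_{1k}=b\mu_k+m$ for $k\neq1$. By \eqref{traces},
$$
P_b(Q(R))_{11}=\sum_kR_{1k1k}\,\mu_k+b^2-b|\Ric|^2\ge b|P|^2+m\tau+b^2-b|\Ric|^2=\e\tau>0 .
$$

(ii) By Lemma \ref{null} it is enough to show that $D=S_b(Q(R))-Q(S)$ is positive definite on bivectors. We have $Q(S)=Q(R)-2Q(R,T)+Q(T)$, and by Lemma \ref{cross} and \eqref{traces}
\begin{align*}
2Q(R,T)&=2b\Ric\wedge\Ric+2b\,(R*\Ric)\wedge\id-2(b^2-\e)\Ric\wedge\id,\\
S_b(Q(R))&=Q(R)-2b\,(R*\Ric)\wedge\id+(b^2-\e)|\Ric|^2\,\I .
\end{align*}
The terms $Q(R)$ and $R*\Ric$ cancel, and there remains
$$
D=\Big(2b\Ric\wedge\Ric-2(b^2-\e)\Ric\wedge\id+(b^2-\e)|\Ric|^2\,\I\Big)-Q(T).
$$
The bracket is diagonal in the basis $e_i\wedge e_j$. Using $\tau+nb=1$, its eigenvalues are
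$$
2b\mu_i\mu_j+m(\mu_i+\mu_j)+(b^2-\e)|P|^2+2b^3\tau+nb^2m .
$$
By Lemma \ref{cross}, $Q(T)$ is diagonal too, and by \eqref{Q} its eigenvalues are
\begin{align*}
t_{ij}^2+\sum_{k\ne i,j}t_{ik}t_{jk}
&=b^2\big((n-2)\mu_i\mu_j+\tau(\mu_i+\mu_j)+|P|^2-\mu_i^2-\mu_j^2\big)\\
&\quad+bm\big((n-2)(\mu_i+\mu_j)+2\tau\big)+(n-1)m^2 .
\end{align*}
Subtracting, we find the eigenvalues of $D$:
\begin{equation}\label{dij}
\begin{split}
d_{ij}&=b\big(2-(n-2)b\big)\mu_i\mu_j+b^2(\mu_i^2+\mu_j^2)+(2bm+\e\tau)(\mu_i+\mu_j)\\
&\quad+m\big(b^2-(n-1)\e\big)-\e\big(|P|^2+2b\tau\big).
\end{split}
\end{equation}
Each term in the first line is nonnegative. The definition of $\e$ says that $b^2(b^2-(n-1)\e)=\e\tau$. As $m>b^2$, $\tau+2b\le1$ and $|P|\le\tau$, we obtain
$$
m\big(b^2-(n-1)\e\big)>\e\tau\ge\e\tau(\tau+2b)\ge\e\big(|P|^2+2b\tau\big).
$$
Hence $d_{ij}>0$.
\end{proof}

\section{\bf Positive complex sectional curvature implies convergence}

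Call a subset of $\A$ \emph{admissible} if it is closed, convex, $O(n)$-invariant, and preserved in forward time by the equation $R'=Q(R)$. An admissible set $F$ is a \emph{pinching set} if, for each $\kappa\in(0,1)$, the sectional curvatures satisfy $K_{\min}\ge\kappa K_{\max}\ge0$ for all $R\in F$ outside a bounded set.

The following criterion goes back to \cite[Section 5]{H86}. We state it in the form of \cite[Theorem 5.23]{Br1}; see also \cite[Section 5]{BW}.

\begin{theorem}[Hamilton]\label{ham}
Let $(M,g_0)$ be compact, of dimension $n\ge3$, with positive scalar curvature. Suppose that one pinching set contains the curvature tensor of $g_0$ at every point. If $g(t)$, $0\le t<t^*$, is the maximal Ricci flow starting at $g_0$, then $g(t)/(2(n-1)(t^*-t))$ converges smoothly, as $t\to t^*$, to a metric of constant curvature $1$.
\end{theorem}

After rescaling to constant volume and changing the time variable accordingly, this says that the normalized flow exists for all time and converges.

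It remains to pass from the cones to a pinching set. We take the smallest admissible set, as in \cite[Theorem 4.1]{BW}, and double a shift by $\I$, as in \cite[Section 3]{BS}.

\begin{proposition}\label{pinch}
Every compact set $\mathcal K\subset\A$ of tensors with positive complex sectional curvature lies in a pinching set.
\end{proposition}

\begin{proof}
Let $\theta$ range over the compact disjoint union of the real unit vectors $X$ and the unitary pairs $(Z,W)$. Let $\ell_{b,\theta}(R)$ denote $P_b(R)(X,X)$ or $S_b(R)[Z\wedge W]$, respectively. These linear functionals depend continuously on $(b,\theta)$, and $C(b)$ is the set where all the $\ell_{b,\theta}$ are nonnegative.

Suppose that a solution $R(t)$ of $R'=Q(R)$ starts in $C(b)-h\I$ and later leaves this set. Let $t_0$ be the infimum of the times at which it is outside. There are $t_i\downarrow t_0$ and $\theta_i\to\theta$ with
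$$\ell_{b,\theta_i}(R(t_i)+h\I)<0\le\ell_{b,\theta_i}(R(t_0)+h\I).$$
Passing to the limit here and in the difference quotients, we find that $R=R(t_0)$ satisfies
\begin{equation}\label{exit}
R+h\I\in C(b),\qquad \ell_{b,\theta}(R+h\I)=0,\qquad\ell_{b,\theta}(Q(R))\le0 .
\end{equation}
If $h=0$ and $0<b<1/n$, Proposition \ref{key} forces $R=0$, and the solution is constant. Hence these cones $C(b)$ are admissible.

All the $\ell_{0,\theta}$ are positive on $\mathcal K$, so $\mathcal K\subset C(b_0)$ for some $b_0\in(0,1/n)$. Let $F$ be the intersection of all admissible sets containing $\mathcal K$. It is admissible and lies in $C(b_0)$. Call $b\in[b_0,1/n)$ \emph{good} if $F+h\I\subset C(b)$ for some $h\geq 0$, and hence for all larger $h$. Then $b_0$ is good. We claim that every $b\in[b_0,1/n)$ is good.

If not, then by connectedness some $b\in[b_0,1/n)$ is a limit both of good numbers $b_j$ and of numbers $c_j$ that are not good. By Lemma \ref{easy} we can choose $h_j>0$ so large that
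$$F+h_j\I\subset C(b_j),\qquad \mathcal K+2h_j\I\subset C(c_j).$$
The set $F\cap(C(c_j)-2h_j\I)$ contains $\mathcal K$ and is smaller than $F$, so it is not admissible. Thus some solution in $F$ leaves $C(c_j)-2h_j\I$, and \eqref{exit} gives $R_j\in F$ and $\theta_j$ with
\begin{gather*}
R_j+2h_j\I\in C(c_j),\qquad \ell_{c_j,\theta_j}(Q(R_j))\le0,\\
\ell_{c_j,\theta_j}(R_j+2h_j\I)=0\le\ell_{b_j,\theta_j}(R_j+h_j\I).
\end{gather*}
These relations are unchanged if we divide $(R_j,h_j)$ by $|R_j|+h_j$. A subsequence then converges, and the limit $(R,h,\theta)$ satisfies $h\ge0$, $|R|+h=1$ and
$$
R+2h\I\in C(b),\quad \ell_{b,\theta}(Q(R))\le0,\quad \ell_{b,\theta}(R+2h\I)=0\le\ell_{b,\theta}(R+h\I).
$$
Since $\ell_{b,\theta}(\I)>0$, the last relation gives $h=0$. Then $R\ne0$ contradicts Proposition \ref{key}. This proves the claim.

Now let $R_j\in F$ with $|R_j|\to\infty$. By the claim, any limit point of $R_j/|R_j|$ lies in $C(b)$ for all $b\in[b_0,1/n)$, and therefore also in $C(1/n)$. By Lemma \ref{easy} it is a positive multiple of $\I$. So $F$ is a pinching set.
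\end{proof}

We recover the convergence theorem of \cite{BS}, in the formulation of \cite{NW}.

\begin{corollary}\label{conv}
On a compact manifold, the normalized Ricci flow starting at a metric of positive complex sectional curvature converges to a metric of constant positive curvature.
\end{corollary}

\begin{proof}
For $n\ge3$, let $\mathcal K$ consist of the curvature tensors of the metric in all orthonormal frames, and apply Proposition \ref{pinch} and Theorem \ref{ham}. For $n=2$ the hypothesis is that the Gauss curvature is positive, and the statement is Hamilton's theorem on surfaces \cite{H88}.
\end{proof}

\section{\bf $1/4$-pinching bounds the complex sectional curvature}

For negative curvature, the relation between $1/4$-pinching and complex sectional curvature is due to Hern\'andez \cite{He} and to Yau and Zheng \cite{YZ}. For positive curvature it is derived in \cite{BS} and \cite{NW} from Berger's inequality. Here we carry out the polarization behind that inequality by averaging over circles, so that no special basis of the complex plane is needed.

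\begin{proposition}\label{quarter}
If the sectional curvatures of $R\in\A$ lie in $[K_0,K_1]$, then
$$R-\tfrac13(4K_0-K_1)\,\I\succeq0 .$$
\end{proposition}

\begin{proof}
The sectional curvatures of $T=R-K_0\I$ lie in $[0,\Lambda]$, where $\Lambda=K_1-K_0$. For $U=X+\sqrt{-1}\,Y$ with $X,Y$ real we have $T[U\wedge\overline U]=4T(X,Y,X,Y)$, so
\begin{equation}\label{UU}
0\le T[U\wedge\overline U]\le\Lambda|U|^4 .
\end{equation}
Fix a unitary pair $Z,W$ and put $x=T[Z\wedge W]$, $y=T[Z\wedge\Wbar]$. The Bianchi identity gives $T(Z,\Zbar,W,\Wbar)=x-y$. Let $\alpha,\beta$ range over the unit circle.

The vectors $\alpha Z+\overline\alpha\Zbar$ and $\beta W+\overline\beta\,\Wbar$ are real, so $T$ is nonnegative on their wedge product. Taking the mean over $\alpha$ and $\beta$ gives
$$
0\le2x+2y .
$$
For $U=Z+\alpha\Wbar$ we have
$$U\wedge\overline U=(Z\wedge\Zbar-W\wedge\Wbar)+\overline\alpha\,Z\wedge W-\alpha\,\Zbar\wedge\Wbar .$$
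Taking the mean of $T[U\wedge\overline U]$ and using \eqref{UU} gives
$$
0\le T[Z\wedge\Zbar]+T[W\wedge\Wbar]+2(x-y)+2x\le2\Lambda+4x-2y .
$$
The sum of the two inequalities is $x\ge-\Lambda/3$. Thus $R[Z\wedge W]\ge K_0-\Lambda/3$, as asserted.
\end{proof}

Together with Corollary \ref{conv} this yields the sphere theorem.

\begin{corollary}[Brendle--Schoen]
If a compact Riemannian manifold satisfies $0<K_{\max}(p)<4K_{\min}(p)$ at every point $p$, then its normalized Ricci flow converges to a metric of constant positive curvature.
\end{corollary}

\section{\bf Strict pinching at one point suffices}

To spread positivity from one point to the whole manifold we use the comparison with the heat equation from \cite[Section 4]{NW}.

\begin{proposition}\label{heat}
Let $g(t)$, $0\le t\le t_1$, be a Ricci flow on a compact manifold, and let $f\ge0$ be a smooth solution of $\partial_tf=\Delta f$. If $R-f\I\succeq0$ at $t=0$, then $R-f\I\succeq0$ for all $t\in[0,t_1]$.
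\end{proposition}

\begin{proof}
Choose $N$ with $\Ric(R)\le(N-n+1)\id$ on $M\times[0,t_1]$, and fix $L>4N$. Let $\psi=\eta e^{Lt}$, with $\eta>0$ so small that $\psi\le1$, and put $S=R-(f-\psi)\I$. Then $\Ric(S)\le N\id$, and $S$ has positive complex sectional curvature at $t=0$.

Suppose that there is a first time at which $S[Z\wedge W]=0$ for a unitary pair at some point. There $S\succeq0$, so the number
$$
r=(\Ric(S)\wedge\id)[Z\wedge W]=\tfrac12\big(\Ric(S)(Z,\Zbar)+\Ric(S)(W,\Wbar)\big)
$$
lies in $[0,N]$. Lemma \ref{cross} gives
$$
Q(R)=Q(S)+2(f-\psi)\Ric(S)\wedge\id+(n-1)(f-\psi)^2\,\I ,
$$
so $Q(R)[Z\wedge W]\ge-2\psi r$ by Lemma \ref{null}. Extend $Z$ and $W$ by parallel transport along radial geodesics, and by $D_t$ in time. At the first zero we then have
$$
0\ge\big((D_t-\Delta)S\big)[Z\wedge W]=2Q(R)[Z\wedge W]+L\psi\ge(L-4r)\psi>0,
$$
which is impossible. Hence $S\succeq0$ throughout, and we let $\eta\to0$.
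\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{quarter} the curvature of $g_0$ satisfies $R-\frac23\delta k\,\I\succeq0$. Choose a smooth function $f_0$ with $0\le f_0\le\frac23\delta k$ and $f_0(p_0)>0$. Run the Ricci flow from $g_0$ for a short time $t_1>0$, and solve the heat equation along it with initial value $f_0$. The solution is positive at time $t_1$ by the strong maximum principle. By Proposition \ref{heat}, $g(t_1)$ has positive complex sectional curvature. Corollary \ref{conv}, applied to $g(t_1)$, gives the convergence of the normalized flow. The limit metric makes $M$ a spherical space form.
\end{proof}

\section{\bf Comparison with the cones of B\"ohm and Wilking}

The idea of combining a linear change of the curvature tensor with a lower bound on the Ricci tensor belongs to B\"ohm and Wilking, and our cones are of the type they introduced. Indeed, let $n\ge3$ and $b<1/n$. The map $S_b$ fixes the Weyl part of $R$, multiplies the traceless Ricci part by $1-(n-2)b$, and multiplies the scalar part by the number $\lambda>0$ in the proof of Lemma \ref{easy}. So its inverse is one of the linear maps of \cite[Theorem 2]{BW}. The differences lie in the choice of parameters and in the verification.

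In \cite{BW}, and hence in \cite{BS} and \cite{NW}, the Ricci condition is imposed on the transformed tensor $S$. One must then compute the whole differential equation for $S$, and its trace. This is done in \cite{BW} by means of the irreducible decomposition of $\A$ and the symmetry of a trilinear form. We impose the Ricci condition on $R$ itself, so the classical formulas \eqref{traces} apply as they stand, and no linear map is inverted.

The coefficient $b^2$ in \eqref{two} then produces two cancellations at once. If $\e$ is replaced by $0$, the only negative terms in \eqref{dij} disappear, and the lower bound in the proof of Proposition \ref{key}(i) is exactly zero. A small $\e>0$ makes that bound strict while keeping \eqref{dij} positive, and our choice is just large enough at $b=1/n$ to force constant curvature. By contrast, the first family of \cite[Lemma 3.4]{BW}, when continued, converges only to a set of Einstein tensors. It is therefore joined to a second family, \cite[Lemma 3.5]{BW}, with its own estimates. Proposition \ref{key} takes the place of Theorem 2 and of both these lemmas of \cite{BW}.

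\end{document}
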